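\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Mixing of domino flips: a short proof]{Why does the Glauber dynamics on domino tilings mix in time $L^{2+o(1)}$? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tile a $2L\times2L$ square with dominos, and let any two dominos that form a $2\times2$ block rotate at a constant rate. Laslier and Toninelli showed that the mixing time of this chain lies between $cL^2$ and $L^{2+o(1)}$. Their theorem covers all almost-planar boundary conditions on the square, hexagon and square-hexagon lattices. We give a short proof of the full theorem, with the upper bound improved to $CL^2\log^4L$. The main step is a covariance inequality for increasing functions. It shows directly that, between a floor and a ceiling, the mean volume separating two copies of the chain decays exponentially. The outside inputs are the inequalities of FKG, Holley and Carne--Varopoulos.
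\end{abstract}

\maketitle

\section{Introduction}

A perfect matching of a planar bipartite graph can be encoded by a height function on the faces. Domino and lozenge tilings thereby become models of random surfaces, and their equilibrium properties are well understood \cite{KOS}.

Less is known about their Glauber dynamics, which rotates the dimers around one face at a time. On large scales the surface is expected to move by a form of mean curvature flow. A domain of diameter $L$ should therefore reach equilibrium in time $L^2$, up to logarithms. Laslier and Toninelli \cite{LT} established the exponent $2$ on three lattices, when the boundary height is close to a plane. The purpose of this paper is to prove their theorem by simpler means.

\subsection{Informal statement of the result}

\begin{theorem}\label{th:informal}
On the square, hexagon or square-hexagon lattice, take a domain of fixed shape and diameter $L$. Suppose the boundary height stays at bounded distance from a plane of non-extremal slope. Then
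\[
cL^2\le\tmix\le CL^2\log^4L .
\]
\end{theorem}

The precise statement is Theorem \ref{th:main}.

\subsubsection{Earlier results}

Luby, Randall and Sinclair \cite{LRS} proved polynomial mixing for a chain with non-local moves, and Randall and Tetali \cite{RT} transferred this to the Glauber dynamics. For lozenges, Wilson \cite{Wilson} obtained the order $L^2\log L$ for the non-local chain. Building on this and on \cite{CMST}, Caputo, Martinelli and Toninelli \cite{CMT} proved $\tmix=O(L^2\log^{12}L)$ for lozenges with almost-planar boundary height.

The bounds $cL^2\le \tmix\le L^{2+o(1)}$ on all three lattices are the main result of \cite{LT}. For the two lattices with square faces we know of no other proof. Later work treats lozenge tilings with a curved limit shape \cite{LT2}, and the hexagonal domain \cite{AT}. These papers need finer equilibrium estimates, and they quote the lower bound from earlier work.

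\subsection{Outline of the proof and what is new}

For the upper bound we keep the plan of \cite{CMT}, as \cite{LT} does. One first treats the dynamics in a thin slab, and then pushes the surface into such a slab with a sequence of concave barriers. We replace the three substantial ingredients of \cite{LT}.

\smallskip
(i) \emph{Mixing in a slab.} Wilson's eigenfunction is not available when there are square faces. For this reason \cite{LT} introduces a non-local dynamics, bounds the drift and the quadratic variation of the volume under a special coupling, iterates a hitting time estimate, and returns to the Glauber dynamics by censoring. We use one static inequality instead. If $V$ is the volume and $F$ is increasing, then in a slab of radius $r$ and width $W$
\[
\Cov(F,V)\le Cr^2W^2\sum_f\pi(\nabla_fF).
\]
Take for $F$ the difference between the densities of the top and bottom copies of the chain. The left side is then the mean volume between them, and the sum on the right is proportional to its rate of decrease.

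The proof of the inequality uses the threads of \cite{LT}, the cancellation behind the volume drift in \cite{LRS,LT}, and a concave weight as in \cite{Wilson}. On square faces, the terms that spoil Wilson's heat equation cancel when a thread is added to its mirror image. Monotonicity of the density is a familiar tool from \cite{PW,FK}.

\smallskip
(ii) \emph{Equilibrium fluctuations.} In \cite{LT} these come from the asymptotics of the inverse Kasteleyn matrix and a computation of all moments. We compare with non-colliding walks on a circle, which need only a Vandermonde determinant.

\smallskip
(iii) \emph{The lower bound.} In \cite{LT} this uses a second non-local dynamics and a drift computation in special domains. We observe that the state space has diameter of order $L^3$ and only $e^{O(L^2)}$ elements. The standard diameter argument based on the Carne--Varopoulos inequality \cite[Chapter 13]{LP} then applies.

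\subsection{Organization of the paper}

Section \ref{sec:back} describes the lattices and the equilibrium estimate, whose proof is completed in Appendix \ref{sec:app}. Section \ref{sec:dyn} defines the dynamics and states the theorem. The covariance inequality is proved in Section \ref{sec:cov}, and the theorem in Section \ref{sec:proof}.

\section{Background on perfect matchings}\label{sec:back}

\subsection{The three lattices and their height functions}

We build the lattices in layers, as is done for rail yard graphs \cite{BBCCR}. Fix a periodic sequence of signs $(\eps_j)_{j\in\Z}$, with average $\bar\eps$. Stack horizontal zigzag paths $\Gamma_j$, with peaks at the abscissas $\Z+j/2$ and valleys halfway between. If $\eps_j=1$, the valleys of $\Gamma_j$ are white and its peaks are black. If $\eps_j=-1$, the colors are exchanged.

Each peak of $\Gamma_{j-1}$ lies under a valley of $\Gamma_j$. Join the two by a vertical edge if $\eps_{j-1}=\eps_j$, and identify them otherwise. The faces between $\Gamma_{j-1}$ and $\Gamma_j$ form \emph{row} $j$. They are hexagons in the first case and squares in the second. We label them $(x,j)$, where $x\in\Z+j/2$ is the abscissa of the center. The periods
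\[
(\eps_0,\eps_1,\dots)=(+),\qquad(+,-),\qquad(+,-,-,+)
\]
give the hexagon, square and square-hexagon lattices. In the last two, the odd rows consist of squares.

Write $f\to g$ if the faces $f,g$ share an edge $e$ whose white end is on the right as one crosses from $f$ to $g$. Across $\Gamma_j$, such a step changes the abscissa by $\eps_j/2$. Put $\omega_e=1/4$ on zigzag edges and $\omega_e=1/2$ on vertical edges. A \emph{height function} is a real function $h$ on the faces such that $h(0,0)\in\Z$ and
\begin{equation}\label{eq:height}
M_e:=h(g)-h(f)+\omega_e\in\{0,1,2,\dots\}\qquad\text{whenever $f\to g$ across $e$.}
\end{equation}
The faces around a vertex form a directed cycle, along which $\omega$ sums to $1$. So $M$ is the indicator of a perfect matching, whose edges are called dimers. Every matching comes from a height function, unique up to adding an integer. The \emph{admissible values} of $h(f)$ form a coset of $\Z$. The maximum $h\vee h'$ and the minimum $h\wedge h'$ of two height functions are height functions.

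If $e,e'$ are the left and right edges of $\Gamma_j$ at the valley $x+\frac12$, then
\begin{equation}\label{eq:rows}
\begin{aligned}
h(x+1,j)-h(x,j)&=\eps_j\big(M_e+M_{e'}-\tfrac12\big)\in\{\pm\tfrac12\},\\
h(x+\tfrac12,j+1)-\tfrac12\big[h(x,j)+h(x+1,j)\big]&=\tfrac12\eps_j(M_e-M_{e'}).
\end{aligned}
\end{equation}
Averaging these identities shows that any translation-invariant random matching has its slope in the \emph{Newton polygon}
\[
N=\big\{(s,t):\ |s|\le\tfrac12,\ \ |t|\le\tfrac14+\tfrac12\bar\eps s\big\}.
\]

\subsection{Almost-planar boundary conditions}\label{sec:bc}

A height function $m$ is \emph{almost planar} if $\sup|m-T_0|<\infty$ for an affine function $T_0$ with slope in the interior of $N$. In \cite{LT}, heights are measured from a periodic matching instead of $\omega$, and $m$ is compared with the mean height of a Gibbs measure. Each of these differences amounts to an affine function plus a bounded one, so the boundary conditions of \cite{LT} are almost planar in our sense.

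Fix such an $m$ and a non-empty, bounded, simply connected open set $U$. Let $\Lambda$ be the set of faces contained in $LU$, and put
\[
\Omega=\{h:\ h=m\text{ outside }\Lambda\}.
\]
For a set $D$ of faces, $\partial D$ denotes the faces outside $D$ that have a neighbor in $D$, and $\bar D=D\cup\partial D$. After changing $L$ by a bounded factor, we may assume that $L$ is an integer and
\[
\bar\Lambda\subset\{f:|f|<L\},
\]
where $|f|$ is the Euclidean norm of the label.

Fix a closed disc $K$ in the interior of $N$, of radius $\delta>0$ and centered at the slope of $T_0$. From now on, a \emph{plane} is an affine function with slope in $K$. The constants $c,C>0$ depend only on $U$, $K$ and $\sup|m-T_0|$, and $L$ is large.

\begin{lemma}\label{lem:plane}
Let $T$ be a plane.
\begin{enumerate}
\item[(i)] Some height function $a$ satisfies $|a-T|\le2$.
\item[(ii)] If $|h-T|\le W$ with $W\ge1$, then a directed path that crosses no dimer of $h$ has length at most $CW$.
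\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s,t)$ be the slope. Put $d_j=\frac14+\frac12\eps_js$, and write $t=\theta(\frac14+\frac12\bar\eps s)$ with $|\theta|<1$. Let $\tilde T(x,j)=sx+p_j$, where $p_0=T(0,0)$ and $p_{j+1}-p_j=\theta d_j$. Then $|\tilde T-T|\le1$. If $f\to g$ across $e$, then
\[
\tilde T(g)-\tilde T(f)+\omega_e\ge c,
\]
because the left side equals $(1\pm\theta)d_j$ for $e\in\Gamma_j$, and $\frac12\pm s$ for vertical $e$.

For (i), round $\tilde T$ down to admissible values and call the result $a$. The number $a(f)-\omega_e$ is admissible at $g$ and is at most $\tilde T(g)$. It is therefore at most $a(g)$, which is \eqref{eq:height}. For (ii), note that $\tilde T-h$ increases by at least $c$ at each step of the path.
\end{proof}

\subsection{Slabs and equilibrium fluctuations}

A \emph{slab} of radius $r\ge1$ and width $W\ge1$ is a set
\[
\Sigma=\{h:\ a\le h\le b\}.
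\]
Here the floor $a$ and the ceiling $b\ge a$ are height functions that lie within $W$ of a common plane, and that differ only at faces of $\Lambda$ in a disc of radius $r$. We write $\pi_\Sigma$ for the uniform measure on a finite set $\Sigma$.

We use two classical facts about a finite distributive lattice. Both follow from the four functions theorem \cite{AD}.
\begin{itemize}
\item \emph{FKG inequality.} Under the uniform measure, increasing functions have non-negative covariance.
\item \emph{Holley's inequality.} Suppose that non-empty subsets $\Sigma,\Sigma'$ satisfy $h\wedge h'\in\Sigma$ and $h\vee h'\in\Sigma'$ for all $h\in\Sigma$, $h'\in\Sigma'$. Then $\pi_\Sigma(A)\le\pi_{\Sigma'}(A)$ for every increasing event $A$.
\end{itemize}

A height function on $\bar\Lambda$ is a function with admissible values that satisfies \eqref{eq:height} across the edges of the faces of $\Lambda$. The following is proved in Appendix \ref{sec:app}.

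\begin{theorem}\label{th:eta}
For every plane $T$ there is a random height function $\eta$ on $\bar\Lambda$, uniformly distributed given its values on $\partial\Lambda$, such that $|\eta-T|\le C_0\log L$ on $\bar\Lambda$ with probability at least $1-L^{-11}$. The constant $C_0$ does not depend on $T$.
\end{theorem}

Set $H=\lceil2C_0\log L\rceil+4$ for the rest of the paper.

\begin{corollary}\label{cor:floor}
If the floor $a$ of a slab $\Sigma$ is within $2$ of a plane $T$, then $\pi_\Sigma(h\le a+H)\ge1-L^{-10}$.
\end{corollary}

\begin{proof}
Take $\eta$ for the plane $T+H/2$, so that $a\le\eta\le a+H$ with probability at least $1-L^{-11}$. Condition on the event $\{\eta\ge a\}$ and on $\eta|_{\partial\Lambda}$. Then $\eta$ is uniform on the set $\Sigma'$ of height functions on $\bar\Lambda$ that lie above $a$ and have these boundary values. Since the elements of $\Sigma$ equal $a$ on $\partial\Lambda$, Holley's inequality applies to $\Sigma$ and $\Sigma'$. Averaging over the boundary values gives
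\[
\pi_\Sigma(h\not\le a+H)\le\PP(\eta\not\le a+H\mid\eta\ge a)\le L^{-10}.\qedhere
\]
\end{proof}

\section{The dynamics and its mixing time}\label{sec:dyn}

In the Glauber dynamics, each face $f\in\Lambda$ carries a Poisson clock of rate $1$. If the clock rings while every second edge of $f$ is a dimer, these dimers are rotated with probability $1/2$. A rotation changes $h$ by $\pm\one_f$. The rates are symmetric, so $\pi_\Omega$ is stationary. The mixing time $\tmix$ is the first time at which the law of the chain is within total variation distance $1/(2e)$ of $\pi_\Omega$, for every initial state.

\begin{theorem}\label{th:main}
On the square, hexagon or square-hexagon lattice, let $m$ be almost planar and let $\Lambda$ be as in Section \ref{sec:bc}. Then, for large $L$,
\[
cL^2\le\tmix\le CL^2\log^4L .
\]
\end{theorem}

\subsection{Discrete time and monotonicity}

At each step, draw a uniform face $f\in\Lambda$ and a uniform sign. For $\Sigma$ equal to $\Omega$ or to a slab, the \emph{chain on $\Sigma$} moves from $h$ to $h\pm\one_f$ if this function belongs to $\Sigma$, and otherwise stays put. Its kernel is symmetric. The Glauber dynamics is the chain on $\Omega$, with steps taken at the times of a Poisson process of rate $|\Lambda|$.

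We run all chains with the same faces and signs. Suppose that $h(f)=h'(f)$ and that $h\le h'$ on the neighbors of $f$. By \eqref{eq:height},
\begin{equation}\label{eq:mono}
\begin{aligned}
h+\one_f\text{ is a height function}\ &\Longrightarrow\ h'+\one_f\text{ is one},\\
h'-\one_f\text{ is a height function}\ &\Longrightarrow\ h-\one_f\text{ is one}.
\end{aligned}
\end{equation}
Hence ordered copies of the chain on $\Sigma$ stay ordered, and its kernel maps increasing functions to increasing functions.

\section{A covariance inequality}\label{sec:cov}

In this section $\Sigma$ is a slab of radius $r$ and width $W$, with floor $a$ and ceiling $b$. Expectations are taken under $\pi=\pi_\Sigma$. The \emph{volume} is $V(h)=\sum_{f\in\Lambda}h(f)$. For a function $F$ on $\Sigma$, put $\nabla_fF(h)=F(h+\one_f)-F(h)$ if $h+\one_f\in\Sigma$, and $\nabla_fF(h)=0$ otherwise.

\begin{proposition}\label{prop:cov}
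Every increasing function $F$ on $\Sigma$ satisfies
\[
\Cov(F,V)\le Cr^2W^2\sum_f\pi(\nabla_fF).
\]
\end{proposition}

Fix $F$, and write
\[
\chi(f)=\Cov(F,h(f)),\qquad I(f)=\pi(\nabla_fF)\ge0 .
\]
Both vanish where $a=b$. We extend them additively to sets of faces. We will use that, for $Y$ uniform on $\{0,\dots,\ell\}$ and $\phi$ increasing,
\begin{equation}\label{eq:1d}
\Cov(\phi(Y),Y)\le\ell\,[\phi(\ell)-\phi(0)]=\ell(\ell+1)\,\E\big[\phi(Y+1)-\phi(Y);\,Y<\ell\big].
\end{equation}

\subsection{Threads}

The following directed paths $\cdots\to f_{-1}\to f_0\to f_1\to\cdots$ are called \emph{threads}.
\begin{itemize}
\item On the hexagon lattice, each row is a thread.
\item On the other two lattices, for $x\in\Z$, let \emph{column} $x$ consist of the faces $(x,j)$ with $j$ even. Two threads contain this column. One runs upward through the squares $(x-\eps_j/2,j)$, $j$ odd. Its mirror image runs downward through the squares $(x+\eps_j/2,j)$, $j$ odd.
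\end{itemize}
Call the edge $e_k$ between $f_{k-1}$ and $f_k$ a \emph{rung}. The two rungs of $f_k$ are opposite if $f_k$ is a hexagon, and adjacent if it is a square. In both cases every edge of $f_k$ touches one of them. The faces around an end of $e_k$ are two or three consecutive faces of the thread, and one \emph{outer face} off the thread. We denote the outer face by $g_k$ at the black end and by $g_k'$ at the white end.

\begin{lemma}\label{lem:thread}
Every thread $\gamma$ satisfies
\[
\chi(\gamma)\le\frac12\sum_k\big[\chi(g_k)+\chi(g'_k)\big]+CW^2I(\gamma).
\]
\end{lemma}

\begin{proof}
\emph{The constraints.} Add deterministic constants to the heights $h(f_k)$ to get integers $u_k=u_k(h)$ with $u_k-u_{k-1}=M_{e_k}$. The faces around the black end of $e_k$ form a cycle $g_k\to f_p\to\dots\to f_q\to g_k$. Along this cycle, \eqref{eq:height} reads
\[
\alpha_k\le u_p\le\dots\le u_q\le\alpha_k+1,
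\]
where the integer $\alpha_k$ is $h(g_k)$ plus a deterministic constant. Define $\beta_k$ in the same way from $h(g'_k)$.

The sequence $\alpha$ is non-decreasing. Indeed, if the black ends of $e_k$ and $e_{k+1}$ coincide, then $\alpha_{k+1}=\alpha_k$. Otherwise they are joined by two adjacent edges $e,e'$ of $f_k$, and $\alpha_{k+1}-\alpha_k=1-M_e-M_{e'}\ge0$. The same holds for $\beta$.

Let $\mathcal F$ be generated by the heights off $\gamma$. Given $\mathcal F$, the sequence $u$ is uniform among the non-decreasing integer sequences with $u^-\le u\le u^+$, where
\[
u_k^-=\max\{\alpha_{k+1},\beta_{k+1},u_k(a)\},\qquad u_k^+=\min\{\alpha_k+1,\beta_k+1,u_k(b)\}.
\]
The sequences $u^\pm$ are non-decreasing, and $u^+\le u^-+1$.

\emph{The conditional law.} The sets $J_v=\{k:u_k^-<v\le u_k^+\}$, $v\in\Z$, are disjoint intervals, and $u$ is fixed outside their union. On $J_v$, the sequence $u$ equals $v$ on a final segment, of length $Y_v$ say, and equals $v-1$ before it. If $k-1$ and $k$ do not lie in a common $J_v$, then $u^+_{k-1}\le u^-_k$. So there is no further constraint, and the $Y_v$ are conditionally independent and uniform on $\{0,\dots,|J_v|\}$.

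Put $S=\sum_k(u_k-u_k(a))$, which is $\sum_vY_v$ plus an $\mathcal F$-measurable term. Then
\[
\E[S\mid\mathcal F]=\sum_k\Big(\frac{u_k^-+u_k^+}2-u_k(a)\Big).
\]
When $Y_v=0$, the path $(f_k)_{k\in J_v}$ crosses no dimer, so $|J_v|\le CW$ by Lemma \ref{lem:plane}(ii). Increasing $Y_v$ by one raises a single face of this path. Applying \eqref{eq:1d} to each $Y_v$ therefore gives $\E\Cov(F,S\mid\mathcal F)\le CW^2I(\gamma)$. By the law of total covariance,
\begin{equation}\label{eq:total}
\chi(\gamma)=\Cov(F,S)\le CW^2I(\gamma)+\frac12\sum_k\Cov(F,u_{k-1}^-+u_k^+).
\end{equation}

\emph{Removing the floor and ceiling.} Both $\max(\alpha_k,\beta_k)-u^-_{k-1}$ and $\min(\alpha_k,\beta_k)-u_k^+$ are increasing functions of $h$. Apply the FKG inequality to their sum:
\[
\Cov(F,u_{k-1}^-+u_k^+)\le\Cov(F,\alpha_k+\beta_k)=\chi(g_k)+\chi(g_k').
\]
Inserting this in \eqref{eq:total} proves the lemma.
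\end{proof}

\subsection{Proof of Proposition \ref{prop:cov}}\label{sec:sum}

Let $\chi_i$ be the value of $\chi$ on row $i$ for the hexagon lattice, and on column $i$ for the other two. Let $I_i$ be the sum of $I(\gamma)$ over the threads that contain this row or column. We claim that
\begin{equation}\label{eq:lap}
2\chi_i-\chi_{i-1}-\chi_{i+1}\le CW^2I_i .
\end{equation}
On the hexagon lattice this is Lemma \ref{lem:thread}, since each face of rows $i\pm1$ occurs once as an outer face.

On the other two lattices, add the inequalities for the two threads through column $i$. Each rung has one end at abscissa $i$ and one at abscissa $i\pm\frac12$. At the first, the outer face is an odd-row square of the other thread, and each such square occurs twice. Its contribution thus cancels between the two sides. At the second, the outer face lies in column $i\pm1$, and each face of these two columns occurs twice in total. What remains is \eqref{eq:lap}.

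Choose integers $i_0$ and $\rho\le4r$ such that $\chi_i=0$ for $|i-i_0|\ge\rho$. Multiply \eqref{eq:lap} by $\rho^2-(i-i_0)^2$ and sum by parts over $|i-i_0|<\rho$. Each face lies on at most two threads, so
\begin{equation}\label{eq:lines}
\sum_i\chi_i\le Cr^2W^2\sum_fI(f).
\end{equation}
This settles the hexagon lattice.

On the other two it remains to add the squares $f$ of the odd rows. Given all other heights, $h(f)$ is uniform on the one or two admissible values between
\[
a(f)\vee\max_{g\to f}\big(h(g)-\tfrac14\big)\qquad\text{and}\qquad b(f)\wedge\min_{f\to g}\big(h(g)+\tfrac14\big).
\]
Hence $\frac12\sum_{g\sim f}h(g)$ minus the conditional mean of $h(f)$ is increasing. As before, \eqref{eq:1d} and the FKG inequality give $\chi(f)\le2I(f)+\frac12\sum_{g\sim f}\chi(g)$. The neighbors $g$ lie in even rows, and each of them is adjacent to four odd-row squares. So the odd rows contribute at most $2\sum_fI(f)+2\sum_i\chi_i$, and \eqref{eq:lines} finishes the proof. \qed

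\begin{remark}
Only the choice of threads and weights depends on the stacking, and some other stackings can be treated in the same way. For the period $(+,-,+)$, center the slab near the origin. Give weight $Cr^2-x^2$, when this is positive, to the two threads through the faces $(x\pm\frac n2,3n)$, $(x\pm\frac{n+1}2,3n+1)$, $(x\pm\frac n2,3n+2)$, $n\in\Z$. Give weight $4n^2$ to row $3n$, and weight $2(n+\frac12)^2$ to the thread formed by rows $3n+1$ and $3n+2$. In the weighted sum of the inequalities of Lemma \ref{lem:thread}, $\chi(f)$ has coefficient $1$ on hexagons and $\frac12$ on squares. Proposition \ref{prop:cov} follows again.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{The upper bound}

\subsubsection{Coalescence in a slab}

\begin{theorem}\label{th:slab}
Let $\Sigma$ be a slab of radius $r$ and width $W\le L$. After $C|\Lambda|r^2W^2\log L$ steps, all copies of the chain on $\Sigma$ coincide with probability at least $1-L^{-10}$.
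\end{theorem}

\begin{proof}
Let $P$ be the kernel, and let $X^a_n\le X^b_n$ be the copies started from the floor and the ceiling. The function $F_n=|\Sigma|\,P^n(\one_{\{b\}}-\one_{\{a\}})$ is increasing and has mean zero. Since $P$ is symmetric,
\[
v_n:=\E\big[V(X_n^b)-V(X_n^a)\big]=\Cov(F_n,V).
\]
Each allowed move has probability $1/(2|\Lambda|)$ and changes $V$ by one. Proposition \ref{prop:cov} therefore gives
\[
v_n-v_{n+1}=\pi_\Sigma\big(V\,(F_n-PF_n)\big)=\frac1{2|\Lambda|}\sum_f\pi_\Sigma(\nabla_fF_n)\ge\frac{c\,v_n}{|\Lambda|r^2W^2}.
\]
Now $v_0\le2W|\Lambda|\le CL^3$ and $\PP(X_n^a\ne X_n^b)\le v_n$. All other copies lie between these two.
\end{proof}

\subsubsection{Concave barriers}

Let $X_n$ be the chain on $\Omega$ started from its maximal element.

\begin{proposition}\label{prop:barrier}
With probability $1-o(1)$, we have $X_n\le T_0+8H$ for all $n$ such that $C|\Lambda|L^2\log^4L\le n\le L^5$.
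\end{proposition}

\begin{proof}
Heights of neighboring faces differ by at most one, so every $h\in\Omega$ satisfies $h\le T_0+C_1L$ for some constant $C_1$. For $8\le i\le i_*:=\lceil2C_1L/H\rceil$, put
\[
\psi_i(f)=T_0(f)+iH\big(1-\kappa|f|^2/L^2\big).
\]
The constant $\kappa\in(0,\frac12]$ is chosen so small that all these functions have their gradient in $K$ when $|f|\le L$. On $\bar\Lambda$ we have
\[
\psi_i\ge T_0+iH/2\qquad\text{and}\qquad\psi_{i-1}\ge\psi_i-H .
\]
Let $r_i=2L/\sqrt{\kappa i}$, and let $\tau_i\le C|\Lambda|L^2(\log L)^3/i$ be the number of steps given by Theorem \ref{th:slab} for radius $r_i$ and width $4H$. Set $n_{i_*}=0$ and $n_{i-1}=n_i+\tau_i$, so that $n_8\le C|\Lambda|L^2\log^4L$. Define
\[
E_i=\{X_n\le\psi_i\text{ on $\Lambda$ for all }n_i\le n\le L^5\}.
\]
The event $E_{i_*}$ is certain. We claim that, for $i\ge9$, $z\in\Lambda$ and $n_{i-1}\le n\le L^5$,
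\begin{equation}\label{eq:step}
\PP\big(E_i\cap\{X_n(z)>\psi_{i-1}(z)\}\big)\le2L^{-10}.
\end{equation}
Summing over $i$, $z$ and $n$ then gives $\PP(E_8)\ge1-CL^{-2}$, which proves the proposition.

To prove \eqref{eq:step}, let $T$ be the tangent plane of $\psi_i$ at $z$, so that
\[
\psi_i(f)=T(f)-4H|f-z|^2/r_i^2 .
\]
Let $D=\{f\in\Lambda:|f-z|\le r_i\}$, and let $a$ be a height function within $2$ of $T-3H$. On the event $E_i$, throughout the time interval $[n-\tau_i,n]$,
\begin{equation}\label{eq:trap}
X\le T\le a+4H\ \text{ on }D,\qquad X\le T-4H\le a\ \text{ on }\partial D .
\end{equation}
For the faces of $\partial D$ outside $\Lambda$, this holds because $m\le T_0+H/2\le\psi_i-4H$ there.

The set $\Sigma=\{h:a\le h\le a+4H,\ h=a\text{ outside }D\}$ is a slab of radius $r_i$ and width $4H$, with floor $a$. Let $Y$ be the chain on $\Sigma$, started from its maximal element at time $n-\tau_i$. On $E_i$ we have $X\le Y$ on $\bar D$ up to time $n$. This is true at the start, because by \eqref{eq:trap} the function equal to $X\vee a$ on $D$ and to $a$ elsewhere belongs to $\Sigma$. It persists by \eqref{eq:mono}, because by \eqref{eq:trap} the chain $X$ never rises above $a+4H$ on $D$, nor above $a$ on $\partial D$.

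By Theorem \ref{th:slab}, the unconditional law of $Y_n$ is within $L^{-10}$ of $\pi_\Sigma$. Corollary \ref{cor:floor} now shows that, except with probability $2L^{-10}$,
\[
Y_n(z)\le a(z)+H\le\psi_i(z)-H\le\psi_{i-1}(z).
\]
This proves \eqref{eq:step}.
\end{proof}

The map $h(x,j)\mapsto-h(-x,j)$ preserves height functions and almost-planarity, and reverses the order. Proposition \ref{prop:barrier} for the reflected domain thus keeps the minimal copy above $T_0-8H$. With probability $1-o(1)$, all copies of the chain on $\Omega$ therefore remain in the slab
\[
\{h\in\Omega:|h-T_0|\le8H\}
\]
from step $C|\Lambda|L^2\log^4L$ to step $L^5$. As long as they do, they follow the chain on this slab. By Theorem \ref{th:slab} with $r=L$, they coalesce within $C|\Lambda|L^2\log^3L$ further steps, with probability $1-o(1)$. Steps occur at rate $|\Lambda|$, so $\tmix\le CL^2\log^4L$. \qed

\subsection{The lower bound}

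The Carne--Varopoulos inequality \cite{Carne}, \cite[Chapter 13]{LP} states that a symmetric Markov kernel satisfies
\begin{equation}\label{eq:CV}
P^n(h,h')\le2\exp\big(-d(h,h')^2/(2n)\big),
\end{equation}
where $d$ is the distance in the graph of allowed moves. For the chain on $\Omega$ we have $d(h,h')\ge|V(h)-V(h')|$.

We first find two distant states. The set $\Lambda$ contains every face with $|f-z|_\infty\le2R$, for some point $z$ and some $R\ge cL$. The function $T_0(f)+\delta(R-|f-z|_\infty)$ is the minimum of four planes. By Lemma \ref{lem:plane}(i), it is within $2$ of a height function $p$. Then $m'=m\vee p$ belongs to $\Omega$, and $V(m')-V(m)\ge2c_1L^3$ for a constant $c_1>0$.

There are at most $2^{6|\Lambda|}\le e^{CL^2}$ states. By \eqref{eq:CV}, for any initial state and any $n\le c_2L^4$,
\[
\PP\big(|V(X_n)-V(X_0)|\ge c_1L^3\big)\le2\exp\Big(CL^2-\frac{c_1^2L^2}{2c_2}\Big),
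\]
which tends to $0$ if $c_2$ is small. For small $c$, the Glauber dynamics takes at most $c_2L^4$ steps by time $cL^2$, with probability $1-o(1)$. Up to that time, the laws started from $m$ and $m'$ are therefore at total variation distance $1-o(1)$. One of them is at distance at least $\frac12-o(1)>1/(2e)$ from $\pi_\Omega$. Hence $\tmix\ge cL^2$. \qed

\appendix

\section{Fluctuations on a cylinder}\label{sec:app}

We prove Theorem \ref{th:eta}. The construction is a form of the classical free-fermion transfer matrix, see \cite{Lieb}. Writing a determinantal count as a sum of Bernoulli variables is also standard \cite{HKPV}, and was used for lozenges in \cite{CMST,CMT}.

\subsection{Matchings as non-colliding walks}

Let $T$ have slope $(s,t)$ and put $n=4L$. We work on the rows $|j|\le L$, with matchings of horizontal period $n$. Place a \emph{site} between any two consecutive faces of a row, and give it the sign of $h(x+1,j)-h(x,j)$.

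By \eqref{eq:rows}, a site of row $j$ has sign $\eps_j$ exactly when the valley at that site is matched within $\Gamma_j$. The same holds for the sites of row $j+1$ and the peaks of $\Gamma_j$. So the dimers of $\Gamma_j$ carry the sites of sign $\eps_j$ in row $j$ onto those in row $j+1$, by steps $\sigma_q=\pm\frac12$ without collisions. Conversely, any sequence of such moves defines a matching. An identified vertex is covered by exactly one of its two zigzags. The two ends of a vertical edge are either both covered, or both free and then matched to each other.

We take $k=\lfloor(s+\frac12)n\rfloor$ plus sites per period, which gives the horizontal slope $s'=k/n-\frac12$. The number of sites moved by $\Gamma_j$ is $k_j=n(\frac12+\eps_js')$. Let $\bar h_j$ be the average of $h(x,j)-s'x$ over a period. By \eqref{eq:rows},
\begin{equation}\label{eq:xi}
\xi_j:=n(\bar h_{j+1}-\bar h_j)=-\eps_j\sum_q\sigma_q .
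\end{equation}

\subsection{The measure}

Consider a set $X$ of $k$ sites $x_1<\dots<x_k<x_1+n$. Put $\theta_p=\frac{2\pi}n\big(p-\frac{k+1}2\big)$ and
\[
\Delta(X)=\det\big(e^{i\theta_px_q}\big)_{p,q\le k}=\prod_{p<q}2i\sin\frac{\pi(x_q-x_p)}n,\qquad\nu(X)=n^{-k}|\Delta(X)|^2 .
\]
By the Cauchy--Binet formula, $\nu$ is a probability measure on sets of $k$ sites. Since $\prod_{y\ne x}|2\sin(\pi(x-y)/n)|=n$, we also have
\[
\nu(X)=\prod_{x\in X,\,y\notin X}|2\sin(\pi(x-y)/n)|^{-1}.
\]
Hence $\nu(X)=\nu(X^c)$, where the right side is defined with $n-k$ in place of $k$.

Moving the sites by $\sigma\in\{\pm\frac12\}^k$ keeps all the sines in $\Delta$ non-negative, and a collision makes one of them vanish. Multilinearity of the determinant therefore gives, for real $\lambda$,
\begin{equation}\label{eq:eigen}
\sum_{\sigma\text{ without collision}}e^{\lambda\sum_q\sigma_q}\sqrt{\nu(X+\sigma)}=Z_k(\lambda)\sqrt{\nu(X)},\qquad Z_k(\lambda)=\prod_{p=1}^k2\cosh\frac{\lambda+i\theta_p}2 .
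\end{equation}
The function $Z_k$ is positive and even.

Let $X_j$ be the set of plus sites in row $j$. Sample $X_{-L}$ from $\nu$. Given $X_j$, move the $k_j$ sites of sign $\eps_j$ by $\sigma$ with probability
\[
\frac{e^{\lambda\xi_j}}{Z_{k_j}(\lambda)}\sqrt{\frac{\nu(X_{j+1})}{\nu(X_j)}} .
\]
These numbers sum to one by \eqref{eq:eigen}. The same identity for the reversed moves shows that every $X_j$ has law $\nu$. Fix the height of one face $(x,-L)$, with $|x|\le1$, at an admissible value within $1$ of $T$. This defines a random height function $h$.

The probability of a configuration is proportional to
\[
\sqrt{\nu(X_{-L})\nu(X_L)}\;e^{\lambda n(\bar h_L-\bar h_{-L})},
\]
which depends only on the heights in the two extreme rows. The translates of $\bar\Lambda$ by the period are disjoint and avoid these rows. So $\eta=h|_{\bar\Lambda}$ is uniform given its values on $\partial\Lambda$.

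\subsection{Concentration}

\emph{Row averages.} By \eqref{eq:xi} and \eqref{eq:eigen}, the conditional mean of $e^{u\xi_j}$ given the earlier rows is $Z_{k_j}(\lambda+u)/Z_{k_j}(\lambda)$. So the $\xi_j$ are independent. The mean of $\xi_j/n$ is $(\log Z_{k_j})'(\lambda)/n$, which tends to $\pm(\frac14+\frac12\eps_js')$ as $\lambda\to\pm\infty$. Since $(s',t)$ is interior to $N$, we can choose $\lambda$ so that these means average to $t$ over a period of $\eps$. Then
\[
\E(\bar h_j-\bar h_{-L})=t(j+L)+O(1).
\]
We have $|\cosh(x+iy)|\ge|\cos y|$ and $k_j\le(1-c)n$. Hence, on the whole real line,
\[
|(\log Z_{k_j})''|\le\frac{k_j}{4\cos^2(\pi k_j/(2n))}\le Cn .
\]
Let $\zeta_j$ be $\bar h_j-\bar h_{-L}$ minus its mean. Taking $u=\pm1/n$ and multiplying over at most $n$ rows gives $\E e^{\pm\zeta_j}\le e^C$.

\emph{Within a row.} For an arc $A$ of sites, the Cauchy--Binet formula gives
\[
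\sum_X\nu(X)z^{|X\cap A|}=\det\big(\delta_{pq}+(z-1)Q_{pq}\big)_{p,q\le k},\qquad Q_{pq}=\frac1n\sum_{x\in A}e^{2\pi i(p-q)x/n}.
\]
The matrix $(Q_{pq})_{p,q\le n}$ is an orthogonal projection, so its $k\times k$ corner has eigenvalues in $[0,1]$. Thus $|X\cap A|$ is distributed as a sum of independent Bernoulli variables, with mean $k|A|/n$ and variance
\[
\sum_{p\le k}Q_{pp}-\sum_{p,q\le k}|Q_{pq}|^2=\sum_{p\le k<q}|Q_{pq}|^2\le\sum_{1\le d\le n/2}\frac{2d}{(2d)^2}\le\log n .
\]
Here we used that at most $2d$ of the pairs $p\le k<q$ are at cyclic distance $d$, and that $|Q_{pq}|\le1/(2d)$ for such a pair. Let $\zeta_A=|X\cap A|-k|A|/n$. The bound $e^y\le1+y+y^2$ on $[-1,1]$ gives $\E e^{\pm\zeta_A}\le n$.

\emph{Conclusion.} There are at most $n$ rows, each with at most $n^2$ arcs. By Markov's inequality, with probability at least $1-L^{-11}$, all the variables $\zeta_j$ and $\zeta_A$ are at most $20\log n$ in absolute value. The quantity $h(x,j)-s'x-\bar h_j$ is an average of variables $-\zeta_A$ from row $j$, and $|s-s'|\le1/n$. On this event, therefore, $|\eta-T|\le60\log n+O(1)$ on $\bar\Lambda$. \qed

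\end{document}
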